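# Interaction-Independent Violation of the Entanglement-Area Law in the Exciton Bose Liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading entanglement entropy of an interacting lattice system with a Bose surface. The system is the exciton Bose liquid on an $N^d$ lattice, with its harmonic ring-exchange energy replaced by a uniformly convex anharmonic one. The anharmonicity need not be small. We prove that, to leading order, the entropy of a subsystem is the sum of the entropies of free critical chains placed on all rows and columns of the lattice. For belts, boxes, polytopes and convex bodies this gives $\frac16\ln N$ per bond cut by the boundary, independently of the interaction, with an explicit error bound. Every subsystem with a smooth boundary violates the area law logarithmically.

*Introduction*—The entanglement entropy (EE) of a ground state usually grows like the boundary of the subsystem [1]. A Fermi surface multiplies this area law by a logarithm [2]. The coefficient is known rigorously for free fermions [3], and bosonization indicates that Fermi liquid interactions leave it unchanged [4].

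Lai, Yang and Bonesteel [5] found a similar enhancement for bosons whose dispersion vanishes on a surface. They studied the harmonic approximation to the exciton Bose liquid (EBL) [6]. A Fourier transform reduces a belt subsystem of this model to independent chains, whose EE is known from conformal field theory [7]. For rectangles they obtained unequal upper and lower bounds, and for smooth subsystems they conjectured a logarithmic violation. Collectively coupled harmonic chains had been treated earlier [8]. Lai and Yang [9] later proposed a Widom-type formula for general shapes, intended also for Bose surfaces that emerge in interacting models. Their derivation is a patch argument in the manner of Ref. [10]. We know of no published proof of that formula, or of the violation itself, for an anharmonic EBL.

In this Letter we prove the formula for a class of interacting EBL Hamiltonians. Their ground states are not Gaussian, and no Fourier transform decouples them. We show that the non-Gaussian part of the wave function vanishes as a power of the frequency at the Bose surface, and that its effect on the EE is subleading. We then reduce the remaining Gaussian problem to chains.

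*Interacting Bosonic Systems with Bose Surfaces*—Place a coordinate $q_x$ on each site of an $N^d$ lattice, $d\ge2$, with antiperiodic boundary conditions as in Ref. [5]. Let $D=\nabla_1\cdots\nabla_d$ be the product of the forward differences, and take
$$H=\sum_x\Big[-\tfrac12\,\partial_{q_x}^2+U\big((Dq)_x\big)\Big].\tag{1}$$
The potential $U$ is smooth and even, with
$$0<\kappa\le U''\le1,\qquad |U'''|\le M.\tag{2}$$
The upper bound 1 is a choice of units, and $\kappa$ and $M$ are arbitrary. An example, up to units, is $U(x)=x^2/2-v\cos x$ with $|v|<1$. The choice $U=x^2/2$ is the model of Ref. [5], with dispersion
$$\Omega(k)=|D(k)|=\prod_j\omega_j,\qquad \omega_j=2|\sin(k_j/2)|.$$

For a subsystem $A$, let $\partial A$ be the set of nearest-neighbor bonds joining $A$ to its complement. We assume
$$\#\{x:\operatorname{dist}(x,\partial A)\le r\}\le C_0N^{d-1}r\qquad(r\ge1).\tag{3}$$
Let $S_{\rm chain}$ be the EE in the free antiperiodic chain with dispersion $2|\sin(k/2)|$. We prove that the ground state of (1) has
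$$S_A=\sum_{L}S_{\rm chain}(A\cap L)+O(\mathcal E),\qquad \mathcal E=N^{d-1}(\ln N)^{2/3}(\ln\ln N)^3,\tag{4}$$
where $L$ runs over all $dN^{d-1}$ lattice lines parallel to an axis.

Suppose also that every line contains at most $C_0$ bonds of $\partial A$, and that on all but $O(N^{d-1}/\ln N)$ lines these are at least $N(\ln N)^{-C_0}$ apart. Dilates of convex bodies and polytopes meet all these conditions. Then
$$\boxed{\,S_A=\tfrac16\,|\partial A|\ln N+O(\mathcal E).\,}\tag{5}$$

We write $n=N^d$, $b=N^{d-1}$, $\ell=\ln N$ and $\lambda=\ln\ell$, and take $N$ large. Constants $C$, and those implied by $\lesssim$, do not depend on $N$. The Hilbert–Schmidt norm is $\|\cdot\|_2$. A function of momentum also denotes the corresponding translation-invariant matrix, and a prime on it means evaluation at $k'$. The average over antiperiodic momenta obeys
$$\operatorname{Av}\Omega^{-\beta}\lesssim1\quad(\text{fixed }\beta<1),\qquad \operatorname{Av}\omega_j^{-1}\lesssim\ell,\qquad \operatorname{Av}1_{\omega_j\le s}\lesssim s.\tag{6}$$

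We expand periodic functions as $\eta=n^{-1/2}\sum_p\hat\eta(p)e_p$, with $e_p(x)=e^{ip\cdot x}$, and let them act by multiplication. The indicator $\chi$ of $A$ satisfies $|\chi(\cdot+z)-\chi|^2\lesssim b|z|$. Averaging over $|z|\le C/\rho$ gives
$$\sum_{|p|>\rho}|\hat\chi(p)|^2\lesssim b/\rho,\qquad\text{hence}\qquad \sum_p|p|\,|\hat\chi(p)|^2\lesssim b\ell.\tag{7}$$

*Ground State near the Bose Surface*—The ground state $\psi=e^{-\Phi}$ is unique, even and translation invariant. Let $\mathbb E$ denote the average over $\psi^2$, and define
$$W(q)=\Phi''(q),\qquad \Gamma=\mathbb EW=c(k)\,\Omega(k),\qquad Z=\Gamma^{-1/2}W\Gamma^{-1/2}-1.$$
The matrix $Z$ vanishes for a Gaussian state. We show that, for some $\varepsilon=\varepsilon(\kappa)\in(0,\frac12]$,
$$\sqrt\kappa\,\Omega\le W\le\Omega,\qquad \mathbb EZ^2\lesssim\Omega^{\varepsilon}.\tag{8}$$
In particular $\sqrt\kappa\le c\le1$ and $Z$ is bounded. The argument adapts the Langevin and weighted-norm methods developed for classical gradient fields [11].

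Put $u(x)=x^2/2-U(x)$, so that $0\le u''\le1-\kappa$. Apply the Feynman–Kac formula to $e^{-TH}e^{-q\cdot\Omega q/2}$. Up to additive constants, $\Phi$ is the limit as $T\to\infty$ of
$$\Phi_T(q)=\tfrac12q\cdot\Omega q-\ln{\rm E}_\xi\exp\int_0^T\sum_xu\big((Yq+\xi)_x(\tau)\big)\,d\tau .$$
Here $(Yq)(\tau)=De^{-\tau\Omega}q$, and $\xi$ is a centered Gaussian process with covariance
$$\mathcal C(\tau,\tau')=\tfrac12\Omega\big(e^{-\Omega|\tau-\tau'|}-e^{-\Omega(\tau+\tau')}\big).$$
The logarithm is convex in $q$, so $W\le\Omega$. The same formula built on the reference potential $\kappa x^2/2$ has a concave exponent. Prékopa's theorem [12] then gives $W\ge\sqrt\kappa\,\Omega$.

For $a\in[0,T]$ let $X=1+|\tau-a|$ and $\|v\|_{(a)}^2=\int_0^T X^{-\varepsilon}|v(\tau)|^2d\tau$. On each eigenspace of $\Omega$, the kernel $\mathcal C$ has operator norm at most 1, and its values lie between $0$ and $1/|\tau-\tau'|$. Conjugating by the weight changes it by at most $|(X'/X)^{\varepsilon/2}-1|/|X-X'|$. The Schur test with the function $X^{-1/2}$ bounds the norm of this change by
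$$2\int_0^\infty\frac{|t^{\varepsilon/2}-1|}{|t-1|\sqrt t}\,dt=O(\varepsilon).$$
For small $\varepsilon$ we therefore have, uniformly in $a$, $T$ and $N$,
$$(1-\kappa)\|\mathcal Cv\|_{(a)}\le(1-\kappa/2)\|v\|_{(a)},\qquad |(\mathcal Cv)(a)|\lesssim\|v\|_{(a)}.\tag{9}$$
The second bound is the Cauchy–Schwarz inequality on each eigenspace.

Truncate the eigenfunction expansion of $\xi$, so that $\xi=G\zeta$ with $\zeta$ a finite-dimensional standard Gaussian. By Mercer's theorem, (9) with $\kappa/3$ in place of $\kappa/2$ holds for $\mathcal C=GG^*$ once enough terms are kept. Consider the Langevin equation
$$d\zeta_t=\big(-\zeta_t+G^*u'(v_t)\big)dt+\sqrt2\,dB_t,\qquad v_t=Yq+G\zeta_t,\qquad\zeta_0=0.$$
Its potential is uniformly convex, so $\nabla\Phi_T=\Omega q-\lim_{t\to\infty}Y^*{\rm E}\,u'(v_t)$. The first and second derivatives of $v_t$ with respect to $q$, in directions $f$ and $h$, satisfy
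$$x_t^f=Yf+\int_0^te^{s-t}\,\mathcal C\,u''x_s^f\,ds,\qquad x_t^{fh}=\int_0^te^{s-t}\,\mathcal C\big(u''x_s^{fh}+u'''x_s^fx_s^h\big)ds,$$
with pointwise products. By (9), every realization obeys
$$\|x_t^f\|_{(a)}\lesssim\|Yf\|_{(a)},\qquad |x_t^f(a)|\lesssim|Yf(a)|+\|Yf\|_{(a)}.$$
Direct integration gives $\|Yf\|_{(0)}^2\lesssim f\cdot\Omega^{1+\varepsilon}f$. Splitting the integral at $|\tau-a|=a/2$ gives $|Yf(a)|^2+\|Yf\|_{(a)}^2\lesssim(1+a)^{-\varepsilon}f\cdot\Omega f$.

Let $\{h_i\}$ be orthonormal for the form $h\cdot\Omega h$. At each site and time $\tau$, the sum $\sum_i|x_t^{h_i}|^2$ is the squared norm of a linear functional of $h$. By the last bounds it is $O((1+\tau)^{-\varepsilon})$. Hence, in the unweighted $L^2$ norm,
$$\sum_i\|x_t^fx_t^{h_i}\|^2\lesssim\|x^f_t\|_{(0)}^2\lesssim f\cdot\Omega^{1+\varepsilon}f.$$
The equation for $x^{fh}$ gives the same bound for $\sum_i\|x_t^{fh_i}\|^2$. Since $Y\Omega^{-1/2}$ is a contraction,
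$$\sum_{i,j}\Phi'''(f,h_i,h_j)^2\lesssim f\cdot\Omega^{1+\varepsilon}f.\tag{10}$$
This bound confines a derivative to a fixed closed convex set. It therefore survives the limits in $t$, in the truncation, and in $T$.

Finally, apply the Brascamp–Lieb inequality [12], $\operatorname{Var}\phi\le\mathbb E[\nabla\phi\cdot(2W)^{-1}\nabla\phi]$, to $\phi=h_i\cdot Wf$ and sum over $i$. The result is $\mathbb E|\Omega^{-1/2}(W-\Gamma)f|^2\lesssim f\cdot\Omega^{1+\varepsilon}f$, which proves (8).

*Renormalized Dispersion*—We need two regularity properties. First, for $k'=k+p$ and $s=\Omega+\Omega'+|p|$,
$$|c-c'|\lesssim s^{\varepsilon/2}\big[s/\min(\Omega,\Omega')\big]^3.\tag{11}$$
Second, with $\delta=\varepsilon/100$,
$$\operatorname{Av}|c(k+p)-c(k)|^2+n^{-1}\mathbb E\|[e_p,Z]\|_2^2\lesssim|p|^{1+\delta}.\tag{12}$$

Differentiating the Schrödinger equation twice gives
$$(\tfrac12\nabla^2-\nabla\Phi\cdot\nabla)W=W^2-D^*aD,\qquad a=\operatorname{diag}U''(Dq).$$
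The operator on the left generates a diffusion $q_t$, which we run in its stationary law $\psi^2$. Along it, solve $\dot f_t=-W(q_t)f_t$ and write $f_t=J_tf$. By Itô's formula and (10), $Wf_t+\int_0^tD^*aDf_{t'}\,dt'$ is a martingale. The following two relations then hold, also conditionally on $q_0$:
$$\mathbb E\int_0^\infty\big(|Wf_t|^2+\kappa|Df_t|^2\big)dt\le\langle f,\Omega f\rangle,\tag{13}$$
$$\frac d{dt}\mathbb E\langle h_t,[e_p,W]f_t\rangle=-\mathbb E\big\langle h_t,\big([e_p,D^*]aD+D^*a[e_p,D]\big)f_t\big\rangle.\tag{14}$$
Both commutators on the right have norm $O(|p|)$.

To prove (11) we use a version of Tartar's oscillating test functions [13]. Let $f$ and $h=e_pf$ be normalized plane waves of momenta $k$ and $k'$. The difference $y_t=f_t-e^{-t\Gamma}f$ satisfies
$$\frac d{dt}|y_t|^2\lesssim e^{-2t\Gamma(k)}|\Omega^{-1/2}(W-\Gamma)f|^2.$$
By (8), $\mathbb E|y_t|^2\lesssim s^\varepsilon$, and the same holds for $h$. So $m_1=\mathbb E\langle f,f_t\rangle$ and $m_2=\mathbb E\langle h_t,h\rangle$ are within $O(s^{\varepsilon/2})$ of $e^{-t\Gamma}$ and $e^{-t\Gamma'}$.

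In each term of (14), replace the vector on which neither $W$ nor $aD$ acts by its exponential approximation. Using $\dot m_1=-\mathbb E\langle f,Wf_t\rangle$ and $\ddot m_1=\bar D\,\mathbb E\langle f,aDf_t\rangle$, and their analogues for $m_2$, we obtain
$$\frac d{dt}\big[e^{-t\Gamma}\dot m_2-e^{-t\Gamma'}\dot m_1+r_1\big]=\Big(\frac{\bar D'}{\bar D}-1\Big)e^{-t\Gamma'}\ddot m_1+\Big(1-\frac D{D'}\Big)e^{-t\Gamma}\ddot m_2+r_2.$$
By (13), $\int_0^{1/s}(s|r_1|+|r_2|)dt\lesssim s^{1+\varepsilon/2}$.

Integrate against $\varphi(st)$, where $\varphi\ge0$ is a fixed smooth bump in $(0,1)$. Two integrations by parts show that replacing $m_1,m_2$ by the exponentials costs $O(s^{2+\varepsilon/2}/\min(\Omega,\Omega'))$. For the exponentials, the two sides without $r_1,r_2$ differ by exactly
$$(c'^2-c^2)\,D\bar D'\,e^{-t(\Gamma+\Gamma')}.$$
Its integral has size $|c'^2-c^2|\Omega\Omega'/s$. This gives (11).

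For (12) we may take $|p|<1$. Set $\alpha=\varepsilon/20$, $s=|p|^{1-\alpha}$, $T=|p|^{-1+\alpha/4}$ and $\Lambda=\Omega^{-1/2}1_{\Omega>s}$. Take $\beta$ in (6) close to 1.

We have $\|J_t\|\le1$. The product of the $m$ largest singular values of $J_t$ is at most that of $e^{-\sqrt\kappa t\Omega}$, as follows from evolving the $m$th exterior power. Hence $\|J_t\|_2^2\le\operatorname{Tr}e^{-2\sqrt\kappa t\Omega}$, and
$$n^{-1}\|J_t\Lambda\|_2^2\lesssim\min(s^{\beta-1},\,s^{-1}t^{-\beta}).$$
Integrate (14) at fixed $q_0$, for $f,h$ in the range of $\Lambda$, and average the final time over $[T,2T]$. Each term pairs $J_t\Lambda$, which we estimate in Hilbert–Schmidt norm, with $WJ_t\Lambda$ or $DJ_t\Lambda$, which (13) bounds in operator norm. Thus
$$n^{-1}\|\Lambda[e_p,W]\Lambda\|_2^2\lesssim s^{-1}T^{-1-\beta}+|p|^2Ts^{\beta-1}\lesssim|p|^{1+\alpha/5}.$$
Let $\hat W=\Omega^{-1/2}W\Omega^{-1/2}$. Moving the factors $\Omega^{-1/2}$ through $e_p$ costs $O(|p|^2s^{\beta-2})$. So the same bound holds for $1_{\Omega>s}[e_p,\hat W]1_{\Omega>s}$.

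It remains to treat the rows and columns with $\Omega\le s$. There $\hat W-c$ contributes $O(s^{\varepsilon+\beta})$, by (8). For $c$, pairs with $\min(\Omega,\Omega')\ge|p|^{1+\alpha}$ contribute $O(s^{\varepsilon+\beta}|p|^{-12\alpha})$, by (11). The other pairs contribute $O(|p|^{(1+\alpha)\beta})$, by (6). Altogether $n^{-1}\mathbb E\|[e_p,\hat W]\|_2^2\lesssim|p|^{1+\delta}$. Since $c=\mathbb E\hat W$ and $1+Z=c^{-1/2}\hat Wc^{-1/2}$, this proves (12).

Different $p$ do not interfere, by translation invariance. Also $\operatorname{Av}|\sqrt\Omega-\sqrt{\Omega'}|^2\lesssim|p|^{3/2}$. So for any periodic $\eta$,
$$\mathbb E\|[\eta,Z]\|_2^2+\|[\eta,c^{1/2}]\|_2^2+\|[\eta,\Gamma^{1/2}]\|_2^2\lesssim\mathcal N(\eta):=\sum_p|p|^{1+\delta}|\hat\eta(p)|^2.\tag{15}$$
By (7), $\mathcal N(\chi)\lesssim b$.

We will split $\chi=\chi_1+\chi_2$, with $\chi_1=\chi\min(1,\operatorname{dist}(\cdot,\partial A)/r)$. Then $\chi_2$ is supported on $O(br)$ sites. By (3), $|\chi_1(\cdot+z)-\chi_1|^2\lesssim b\min(|z|,|z|^2/r)$, and the argument for (7) gives
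$$\mathcal N(\chi_1)\lesssim br^{-\delta}.\tag{16}$$

*Entangled Modes of the Cut*—In the coordinates $Q=\Gamma^{1/2}q$, the Hessian of $\Phi$ is $1+Z$. The configuration spaces of $A$ and of its complement are the range and the kernel of the oblique projection
$$P=\Gamma^{1/2}\chi\Gamma^{-1/2}.$$
Put $R=P-\chi$ and $\Delta=P-P^*=R-R^*$.

A singular value decomposition of the off-diagonal block of $P$ produces mutually orthogonal planes on which $P=\left(\begin{smallmatrix}1&\mu_j\\0&0\end{smallmatrix}\right)$. On the rest of the space $P$ is an orthogonal projection. Each plane holds one mode $A_j$ of $A$ and one mode $B_j$ of the complement, at an angle with cosine $\mu_j/\sqrt{1+\mu_j^2}$. This is the modewise decomposition of Ref. [14].

The singular values $\sigma_i(\Delta)$ are the $\mu_j$, each taken twice. The Gaussian state $e^{-|Q|^2/2}$ therefore has EE
$$\mathcal S(\Delta)=\tfrac12\sum_iF(\sigma_i(\Delta)),\qquad F(\mu)=g\Big(\tfrac{\sqrt{1+\mu^2}-1}2\Big),$$
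where $g(x)=(x+1)\ln(x+1)-x\ln x$. The function $F$ is increasing and Lipschitz, and $F(\mu)\le g(\mu^2)$.

We use three terms for matrices.

- $X$ is *small* if $X=X_1+X_2$ with $\operatorname{rank}X_1+\|X_2\|_2^2\lesssim b\lambda^2$.
- A possibly random $X$ is *concentrated* if $\mathbb E\|(1-\Pi)X\|_2^2\lesssim b/\ell$ for some nonrandom orthogonal projection $\Pi$ of rank at most $b\ell^C$.
- A nonrandom $X$ is *admissible* if it is concentrated, $\|X\|_2^2\le b\ell^C$, and $X=X_1+X_2$ with $\operatorname{rank}X_1\lesssim b\ell\lambda$ and $\|X_2\|_2^2\lesssim b$.

Each property is preserved by sums and by bounded nonrandom factors. If $X$ is concentrated and $\mathbb E\|X\|_2^2\le m$ with $m\ge b$, then
$$\operatorname{Tr}g(C\,\mathbb EXX^*)\lesssim m\lambda.\tag{17}$$
To see this, apply the concavity of $g$ separately to the largest $b\ell^C$ eigenvalues and to the others, whose sum is $O(b/\ell)$.

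We claim that, for $\omega_*$ any fixed negative power of $\ell$,
$$R\text{ and }\Delta\text{ are admissible};\qquad 1_{\Omega>\omega_*}R\ \text{ and }\ R\,1_{\Omega>\omega_*}\text{ are small}.\tag{18}$$
Write
$$R=c^{1/2}R_0c^{-1/2}+[c^{1/2},\chi]c^{-1/2},\qquad R_0=\Omega^{1/2}\chi\Omega^{-1/2}-\chi.\tag{19}$$
The commutator has squared norm $O(b)$, by (15). It is concentrated, by (16) with $r=\ell^{1/\delta}$. The matrix $R_0$ has elements $n^{-1/2}\hat\chi(k-k')(\sqrt{\Omega/\Omega'}-1)$, and
$$\Omega^\gamma\big(\sqrt{\Omega/\Omega'}-1\big)^2\le|\Omega-\Omega'|^{1+\gamma}/\Omega'\qquad(0\le\gamma\le1).\tag{20}$$
With (6) and (7), this gives $\|R_0\|_2^2\lesssim b\ell^{d+1}$.

The rank bounds use displacement structure, as in Ref. [15]. With $x=\sqrt\Omega$ and $y=\sqrt{\Omega'}$, the elements of $R_0$ are those of $[\Omega^2,\chi]\Omega^{-1/2}$ multiplied by $1/[(x+y)(x^2+y^2)]$. The former matrix has rank $O(b)$, because $\Omega^2=D^*D$ has finite range.

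Cover the $(x,y)$ quadrant by dyadic rectangles $h/2<x\le h,\ y\le h$ and $x\le h/2,\ h/2<y\le h$. On the first kind, the multiplier is analytic in $y/h$ on a fixed neighborhood of $[0,1]$. A polynomial in $y$ of degree $O(\lambda)$ thus approximates it to relative error $\ell^{-d-1}$. The second kind is symmetric. Each rectangle therefore costs rank $O(b\lambda)$. There are $O(\ell)$ rectangles in all, and $O(\lambda)$ of them meet $\max(\Omega,\Omega')>\omega_*$. This proves (18). The same proof applies with $\omega_j$ in place of both $\Gamma$ and $\Omega$.

Set $\mu_*=\ell^{-1/6}$. By the definition, (17) and concavity, the singular values of an admissible matrix satisfy
$$\#\{\sigma_i>\mu_*\}\lesssim b\ell\lambda,\qquad \sum_{\sigma_i\le\mu_*}\sigma_i^2\lesssim b\ell^{2/3}\lambda,\qquad \sum_{\sigma_i\le\mu_*}F(\sigma_i)\lesssim\mathcal E,\qquad \sum_{i\le m}F(\sigma_i)\lesssim m\lambda\quad(m\ge b).\tag{21}$$

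Write $X\approx X'$ if $\sigma_{i+m}(X)\le\sigma_i(X')+C\ell^{-1/3}$ for all $i$, and conversely, with some $m\lesssim b\ell^{2/3}\lambda^2$. This relation is transitive. By Weyl's inequality it holds whenever $X-X'$ is small. Since $F$ is Lipschitz,
$$X\approx X'\ \text{ and both obey (21)}\quad\Longrightarrow\quad|\mathcal S(X)-\mathcal S(X')|\lesssim\mathcal E.\tag{22}$$

*Reduction to a Gaussian State*—We now prove
$$S_A=\mathcal S(\Delta)+O(\mathcal E).\tag{23}$$
We first need a general bound. If a normalized state $\Psi(y,z)=e^{-\phi}$ has a bounded Hessian $\phi''\ge\kappa_1>0$, then the entropy of the $y$ variables obeys
$$S\le\operatorname{Tr}g\big(\mathcal M/4\kappa_1^2\big),\qquad \mathcal M=\mathbb E\,\phi_{yz}\phi_{yz}^*,\tag{24}$$
where $\phi_{yz}$ is the mixed block of the Hessian and the average is over $\Psi^2$.

To derive it, choose axes that diagonalize $\mathcal M$, and let $\nu$ be the $y$ marginal of $\Psi^2$. Represent the reduced state $\varrho$ on $L^2(\nu)$. Let $\mathcal H$ be the operator with quadratic form $\sum_j(\beta_j/2\kappa_1)\int|\partial_jf|^2d\nu$, where $\beta_j>0$. Differentiating $\Psi/\sqrt\nu$ and applying the Brascamp–Lieb inequality in $z$ gives
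$$\operatorname{Tr}\varrho\mathcal H=\sum_j\frac{\beta_j}{2\kappa_1}\mathbb E\operatorname{Var}(\partial_j\phi\,|\,y)\le\sum_j\frac{\beta_j\mathcal M_{jj}}{4\kappa_1^2}.$$

By Prékopa's theorem, $\nu$ is $e^{-\kappa_1|y|^2}$ times a log-concave function. Rescale the axes so that the form becomes isotropic. Caffarelli's theorem [16] states that a Gaussian measure is mapped by a contraction onto any of its log-concave perturbations. As observed by Milman [17], the min–max principle then bounds each eigenvalue of $\mathcal H$ from below by its Gaussian counterpart. Hence $\operatorname{Tr}e^{-\mathcal H}\le\prod_j(1-e^{-\beta_j})^{-1}$. Optimizing $S\le\operatorname{Tr}\varrho\mathcal H+\ln\operatorname{Tr}e^{-\mathcal H}$ over the $\beta_j$ gives (24).

Let $\mathcal L$ be the sum of the planes with $\mu_j>\mu_*$. By (21) their number is $J\lesssim b\ell\lambda$. Denote by $A_w$ and $B_w$ the remaining, weakly coupled modes on the two sides. We treat the two groups in turn.

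For a unit vector $e$, the oscillator with annihilator $(e\cdot Q+e\cdot\nabla_Q)/\sqrt2$ has occupation $\frac12\mathbb E(e\cdot Q-e\cdot\nabla_Q\Phi)^2$. By evenness, the Brascamp–Lieb inequality and (8), this is $O(e\cdot\Omega^\varepsilon e)$.

Let $m_j$ be the total occupation of plane $j$, and take $\omega_*=\ell^{-(d+1)/\varepsilon}$. The orthogonal projection $\Pi_{\mathcal L}$ equals $\Delta$ times a matrix of norm at most $1/\mu_*$, and $1_{\Omega>\omega_*}\Delta$ is small. Therefore
$$\sum_{j\le J}m_j\lesssim J\omega_*^\varepsilon+\|1_{\Omega>\omega_*}\Pi_{\mathcal L}\|_2^2\lesssim b\ell^{1/3}\lambda^2.$$
Thermal states maximize entropy at fixed occupation, so
$$S(\mathcal L)\le\sum_{j\le J}S(A_jB_j)\le2J\,g\Big(\frac{\sum_jm_j}{2J}\Big)\lesssim\mathcal E.\tag{25}$$

The state of plane $j$ is within trace distance $\sqrt{m_j}$ of the vacuum. The state of $A_j$ is then at distance $x_j\le\min(1,\sqrt{m_j})$ from a state of entropy $F(\mu_j)$, which is thermal for a suitably squeezed number operator. Since $m_j\lesssim1$, this number operator has mean $O(1+\mu_j)$ in both states.

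Winter's bound [18] states that two oscillator states at trace distance $x$, with mean occupations at most $E$, have entropies differing by at most $2xg(E/x)$ plus the binary entropy of $x$. Here $\sum_jx_j\le(J\sum_jm_j)^{1/2}\lesssim b\ell^{2/3}\lambda^{3/2}$ and $\sum_{j\le J}(1+\mu_j)\le b\ell^C$. The log-sum inequality gives
$$\sum_{j\le J}|S(A_j)-F(\mu_j)|\lesssim\sum_{j\le J}x_j\ln\frac{C(1+\mu_j)}{x_j}\lesssim\mathcal E.\tag{26}$$

Subadditivity bounds $S_A$ from above. The triangle inequality and the subadditivity of conditional entropy [19] bound it from below:
$$\sum_{j\le J}\big[S(A_j)-S(A_jB_j)\big]-S(A_w)\le S_A\le\sum_{j\le J}S(A_j)+S(A_w).$$
In view of (21), (25) and (26), it remains to show that $S(A_w)\lesssim\mathcal E$.

Measure the positions in $\mathcal L$. This lowers the mean entropy of $A_w$ by a Holevo quantity. That quantity is at most the one for $A_wB_w$, which equals $S(\mathcal L)$ because the conditional states of $A_wB_w$ are pure.

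Let $\Pi_A$ and $\Pi_B$ be the orthogonal projections on the configuration spaces of $A_w$ and $B_w$. Since $\|\Pi_A\Pi_B\|\le\mu_*$, each conditional state satisfies the hypothesis of (24) with $\kappa_1=\sqrt\kappa/2$. By concavity,
$$S(A_w)\le S(\mathcal L)+\operatorname{Tr}g(C\,\mathbb EXX^*),\qquad X=\Pi_A\Pi_B+\Pi_AZ\Pi_B.$$
By (17), it suffices that both terms of $X$ be concentrated, with mean squared norm $O(b\ell^{2/3}\lambda)$. For $\Pi_A\Pi_B$ this follows from (18) and (21), since its singular values are bounded by the $\mu_j\le\mu_*$. For the other term, $P\Pi_A=\Pi_A$ and $P\Pi_B=0$ give
$$\Pi_AZ\Pi_B=\Pi_A(P^*Z-ZP)\Pi_B=\Pi_A\big([\chi,Z]+(ZR)^*-ZR\big)\Pi_B.\tag{27}$$
Since $Z$ is bounded, removing $m$ dimensions from $\Pi_A$ or $\Pi_B$ changes the left side by a matrix of squared norm $O(m)$.

To bound the norm, use (18) to write $R=1_{\Omega\le\omega_*}R+X_1+X_2$, and restrict both sides to the kernel of $X_1$. By (8), $\mathbb E\|Z1_{\Omega\le\omega_*}R\|_2^2\lesssim\omega_*^\varepsilon\|R\|_2^2\lesssim b$. Together with (15), this gives $\mathbb E\|\Pi_AZ\Pi_B\|_2^2\lesssim b\lambda^2$.

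To prove concentration, split $P=P_1+P_2$ according to $\chi=\chi_1+\chi_2$, with $r=\ell^{(d+1)/\delta}$. Apply (8), (15), (19) and (20) to $\chi_1$, with $\gamma=\varepsilon$. They give
$$\mathbb E\|P_1^*Z-ZP_1\|_2^2\lesssim\ell^d\mathcal N(\chi_1)\lesssim b/\ell.$$
The range of $P_2^*Z$ lies in a fixed subspace of dimension $O(br)$.

For $ZP_2$, let $\theta$ equal 1 within distance $r'\ge r$ of $\partial A$ and fall linearly to zero at distance $2r'$. Then
$$ZP_2=\theta ZP_2-[\theta,Z\Gamma^{1/2}]\,\chi_2\Gamma^{-1/2}.$$
The first term has range in a fixed subspace of dimension $O(br')$. As in (16), $\mathcal N(\theta)\lesssim br'^{-\delta}$, and by (15) this bounds the mean squared norm of the commutator. Also $\|\chi_2\Gamma^{-1/2}\|_2^2\lesssim br\ell^d$. After we remove at most $b/\ell$ dimensions from $\Pi_B$, the factor $\chi_2\Gamma^{-1/2}$ therefore has squared operator norm $O(r\ell^{d+1})$. The choice $r'=(r\ell^{d+2})^{1/\delta}$ makes the mean squared norm of the second term $O(b/\ell)$. Thus (27) is concentrated, and (23) is proved.

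*Decoupling into Chains*—Let $R^{(j)}=\omega_j^{1/2}\chi\,\omega_j^{-1/2}-\chi$ and $\Delta^{(j)}=R^{(j)}-R^{(j)*}$. These describe free chains along axis $j$, so $\sum_j\mathcal S(\Delta^{(j)})$ is the sum in (4). By (22) and (23), it suffices to show that $\Delta\approx\bigoplus_j\Delta^{(j)}$.

Let $\rho$ be a sufficiently large negative power of $\ell$. Define disjoint sets near the sheets of the Bose surface, and a set near their crossings:
$$G_j=\{\omega_j\le\rho^2,\ \omega_i>\ell^{-2}\text{ for all }i\ne j\},\qquad G_\times=\{\Omega\le2^d\rho^2,\ \text{at least two }\omega_i\le\ell^{-2}\}.$$
If $k,k'\in G_j$ and $|k-k'|\le\rho$, then
$$|c-c'|\lesssim\rho^{\varepsilon/2}\ell^{6d}\le1/\ell.\tag{28}$$
Indeed, triple $k_j$ repeatedly until $\rho\le|k_j|<3\rho$, and do the same for $k_j'$. Tripling preserves the allowed momenta. Apply (11) to each step and once between the two endpoints, and sum the geometric series.

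Every momentum outside $G_\times$ and the $G_j$ has $\Omega>\rho^{2d}$, so these rows and columns of $R$ are small. So is the commutator in (19). We estimate the remaining elements of $c^{1/2}R_0c^{-1/2}$ in squared Hilbert–Schmidt norm, using (6) and (7) with $p=k-k'$.

(i) For $|p|>\rho$ we have $(\sqrt{\Omega/\Omega'}-1)^2\lesssim\rho^2/\Omega'$. The total is $O(b\rho\ell^d)$.

(ii) For $|p|\le\rho$ with $k$ or $k'$ in $G_\times$, put $y_i=(\omega_i-\omega_i')^2/\omega_i\omega_i'$. Then $\operatorname{Av}y_i\lesssim|p|\ell\le\ell^{-2}$ and
$$\big(\sqrt{\Omega/\Omega'}-1\big)^2\lesssim\sum_jy_j\prod_{i\ne j}(1+y_i).$$
In each term some coordinate $i\ne j$ is confined to a fraction $O(\ell^{-2})$ of its values. The average is $O(|p|/\ell)$, and the total is $O(b)$.

(iii) In all other cases $k$ and $k'$ lie in the same $G_j$. Put $x=\sqrt{\omega_j/\omega_j'}$. By (28),
$$\sqrt{c/c'}\,\big(\sqrt{\Omega/\Omega'}-1\big)=x-1+O\big(|x-1|/\ell+x|p|\ell^2\big).$$
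The leading term is the element of $R^{(j)}$. The squared error averages to $O(|p|/\ell+\rho^2\ell^5|p|^2)$, and the total is $O(b)$.

Hence $R-\sum_j1_{G_j}R^{(j)}1_{G_j}$ is small. So is $R^{(j)}-1_{G_j}R^{(j)}1_{G_j}$: its rows and columns with $\omega_j>\rho^2$ are covered by (18), and its other elements have a confined transverse coordinate, as in (ii). The $G_j$ are disjoint, so $\Delta\approx\bigoplus_j\Delta^{(j)}$. This proves (4).

*EE of a Single Chain*—The value $\frac16\ln N$ per cut is the familiar conformal result [7]. We derive it with an error bound, so that (5) does not rest on a continuum argument. In this section $d=b=1$ and $0<k<2\pi$. Let the set have at most $C_0$ cuts, at half-integer positions $x_a$.

Put $V_a=e^{-ikx_a}$, $u=\ln\tan(k/4)$ and $w=2\pi/N\omega$. Summing the geometric series for $\hat\chi$ gives
$$\Delta=\sum_a\pm i\,V_aKV_a^*,\qquad K(k,k')=\frac{\sqrt{ww'}}{2\pi}\tanh\frac{u+u'}2.$$
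Lay intervals of lengths $w(k)$ end to end. They fill $(-\ell',\ell')$ with $\ell'=\ell+O(1)$. Since $du/dk=1/\omega$, the midpoint rule places the interval of $k$ within $O(w)$ of $u(k)$. Since $\sum_kw^3=O(1)$, the matrix $K$ is within $O(1)$ in Hilbert–Schmidt norm of the integral operator on $(-\ell',\ell')$ with kernel $(2\pi)^{-1}\tanh[(u+u')/2]$.

Reflect $u'$ and replace this kernel by its antiperiodic version. That is another change of size $O(1)$. The Fourier transform of $(4\pi)^{-1}\operatorname{sech}^2(u/2)$ is $s/\sinh\pi s$, so the resulting singular values are $1/|\sinh\pi s_m|$, with $s_m=(2m+1)\pi/2\ell'$ and $m\in\mathbb Z$. They obey (21), and their entropy is
$$\sum_{m\ge0}g\Big(\frac1{e^{2\pi s_m}-1}\Big)=\frac{\ell'}{2\pi^2}\int_0^\infty g\Big(\frac1{e^x-1}\Big)dx+O(\lambda)=\frac\ell6+O(\lambda).$$

Now suppose the cuts are at least $N\ell^{-C_0}$ apart. Divide the momenta with $\omega\ge\ell^{C_0+2}/N$ into consecutive groups, each with $\sum w$ of order $\ell^{-1/2}$. Let $\Pi$ project on the vectors that are proportional to $\sqrt w$ on each group and vanish elsewhere.

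The difference $K-\Pi K\Pi$ is small. Averaging over the groups costs $O(1)$ in squared norm. On each omitted end zone, whose length is $O(\lambda)$, the kernel has rank one up to squared norm $O(\lambda^2)$.

Summation by parts gives $\|\Pi V_a^*V_{a'}\Pi\|\lesssim\ell^{-3/2}$ for $a\ne a'$, while $\|K\|_2\lesssim\ell$. Making the ranges of the $V_a\Pi$ exactly orthogonal is therefore a change of Hilbert–Schmidt norm $o(1)$. So $\Delta\approx\bigoplus_aK$, and (22) gives
$$S_{\rm chain}=\tfrac16(\text{number of cuts})\,\ell+O(\ell^{2/3}\lambda^3).\tag{29}$$
On the $O(N^{d-1}/\ell)$ lines where the cuts are closer, (21) still gives $S_{\rm chain}\lesssim\ell\lambda^2$. Summing over lines in (4) proves (5).

*Belt, Rectangular and Smooth Subsystems*—Take all lengths proportional to $N$. For every potential obeying (2), Eq. (5) gives the following leading terms.

| Subsystem | Leading EE |
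|---|---|
| Belt in $d$ dimensions | $\frac13N^{d-1}\ln N$ |
| $L_x\times L_y$ rectangle | $\frac13(L_x+L_y)\ln N$ |
| Cube of side $N/2$ in $d$ dimensions | $\frac d3(N/2)^{d-1}\ln N$ |
| Disk of radius $r$ | $\frac43r\ln N$ |

The belt formula of Ref. [5] is thus unchanged by interactions. For the equal partition of the square lattice, the upper bound found there is the exact leading term.

Finally, let $A$ be the dilate of any region with a $C^1$ boundary $\Sigma$ and unit normal $\hat n$. Condition (3) holds, and so does (4). By Sard's theorem, almost every axis-parallel line crosses $\Sigma$ transversally. On a compact set of such lines, the crossings are bounded in number and macroscopically separated, so (29) applies. Drop the other, nonnegative terms of (4), exhaust the transversal lines by compact sets, and use the area formula. This gives
$$\liminf_{N\to\infty}\frac{S_A}{N^{d-1}\ln N}\ge\frac16\int_\Sigma\sum_j|\hat n_j|\,dS>0.\tag{30}$$
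It establishes the violation conjectured in Ref. [5] for smooth subsystems, now with interactions. The right side of (30) is the coefficient proposed in Ref. [9], evaluated on the sheets $k_j=0$. For convex bodies and polytopes, (5) shows that it is the exact limit.

*Conclusions*—The leading EE of the EBL is unaffected by uniformly convex anharmonicity of any strength. The interaction renormalizes the dispersion and makes the ground state non-Gaussian. Both effects together change the EE by at most $O(N^{d-1}(\ln N)^{2/3}(\ln\ln N)^3)$, a bound that we do not expect to be optimal. The proof uses the convexity of $U$ and the flatness of the sheets of the Bose surface. It does not cover compact rotor models or curved Bose surfaces.
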